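\documentclass[a4paper,twoside]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{\Large\bf{Disappearance of Black Hole Curvature Singularities\\ without Symmetry Reduction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polymer quantization is known to bound the curvature in symmetric models of a black hole. We obtain such a bound with no symmetry assumption. We quantize general relativity on a cubic lattice, with dust as a reference system, keeping all six components of the spatial metric at every site. The volume is in the polymer representation, and the shear enters through finite translations averaged over direction and length. The Hamiltonian is essentially self-adjoint. The Riemann tensor of the Heisenberg metric and all its covariant derivatives are bounded operators, with bounds independent of the mass, the time and the size of the lattice. In every state in which it is finite, the expectation value of the metric is a smooth globally hyperbolic spacetime that exists for all dust time and obeys the same bounds. The Einstein equations are recovered in the classical continuum limit.
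\end{abstract}

\section*{Introduction}

Loop quantum cosmology showed that a discrete quantum geometry can remove the big bang \cite{Boj}. Modesto \cite{Mod} carried the argument to black holes. Using the quantization of Husain and Winkler \cite{HW}, he found that a one-variable model of the Schwarzschild interior has a bounded curvature operator and a difference equation that crosses $r=0$. He also voiced the expectation that discreteness controls every singularity of the classical theory. Here we prove a version of this expectation for curvature singularities, in a quantization that assumes no symmetry.

Much is now known about symmetric models. The homogeneous interior has been quantized with both its degrees of freedom \cite{AB}, and effective equations give curvature scales independent of the mass \cite{BV,AOS}. Quantum evolution through a bounce is studied in \cite{SG}, and finite expectation values of the Kretschmann scalar are obtained in \cite{FR}. In spherical symmetry there are a kinematical curvature bound \cite{HW2}, exact vacuum states \cite{GP}, and null expansion operators that are bounded at fixed edge labels \cite{Fei}. For inhomogeneous dust, a quantization in terms of independent shells bounds the mean density inside each shell \cite{CS}, but shell-crossing singularities survive in the effective dynamics \cite{FHW}. Without symmetry, Brunnemann and Thiemann proved that the analog of the inverse scale factor in loop quantum gravity is unbounded, and stressed that a kinematical bound would not settle the question anyway \cite{BT}. A general scenario, though not a theorem, is given in \cite{BP}. We know of no earlier bound on the full Riemann tensor of a dynamical quantum metric without symmetry.

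We use Gaussian dust \cite{KT} to obtain a true Hamiltonian, as in reduced phase space loop gravity \cite{GT,HL}. The volume is treated as in the improved dynamics \cite{APS}. The shape of the metric is represented by functions on a group, as in affine and lattice geometrodynamics \cite{Kla,LS}. The step that makes the proof work is to average the shear holonomies, an idea in the spirit of limiting curvature \cite{Mar,CM}. The averaged holonomies belong to an algebra of bounded operators that is closed under commutation with the Hamiltonian. This controls all time derivatives of the metric at once.

In Section 1 we recall the Schwarzschild geometry near $r=0$ and isolate the inequalities that bound the curvature of a general metric. In Section 2 we put the classical theory on the lattice. In Section 3 we quantize it, prove the curvature bounds and take the classical limit. The appendices contain the longer steps of the proofs.

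\section{The Schwarzschild Solution Near the Singularity}

Inside the horizon the Schwarzschild metric is
\begin{equation}
ds^2=-dt^2+a^2dr^2+b^2d\Omega^2,\qquad a^2=\dot b^2=\frac{2G_NM}{b}-1 .
\end{equation}
For $b\ll 2G_NM$, the regime of \cite{Mod}, the curvature of the spheres is negligible and
\begin{equation}
b^3=\frac92\,G_NM\,t^2,\qquad a\propto|t|^{-1/3},\qquad
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=\frac{48G_N^2M^2}{b^6}.
\label{kasner}
\end{equation}
This is the Kasner metric with exponents $(-\frac13,\frac23,\frac23)$. The bound of \cite{Mod}, namely $384G_N^2M^2/\pi^3l_P^6$, comes from replacing $1/b$ with a bounded operator in (\ref{kasner}). It grows with $M$, and it uses a formula that holds only on the classical symmetric solution.

For a general metric
\begin{equation}
ds^2=-dt^2+g_{ab}(t,y)\,dy^ady^b ,
\label{gauss}
\end{equation}
with dimensionless coordinates $y$, the curvature must be computed from derivatives. Define the $3\times3$ matrices
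\begin{equation}
E=g^{-1/2},\qquad J_{n\alpha}=E\,(\partial_t^n\partial_y^\alpha g)\,E ,
\label{EJ}
\end{equation}
where $\alpha$ is a multi-index. At a given point, the constant linear change of coordinates $y=Ey'$ makes the metric Minkowskian. There the components of the $j$-th covariant derivative of the Riemann tensor are universal polynomials in the partial derivatives of the metric, with $j+2$ derivatives in each term. Each $y'$ derivative is a $y$ derivative times an entry of $E$. In the orthonormal frame $(\partial_t,E\partial_y)$ we therefore have
\begin{equation}
\nabla^jR=\mathcal P_j(E,J),
\label{poly}
\end{equation}
where $\mathcal P_j$ is a homogeneous polynomial of weight $j+2$, if $E$ has weight $1$ and $J_{n\alpha}$ has weight $n$. For instance, $R_{0I0K}=(-\frac12J_{20}+\frac14J_{10}^2)_{IK}$.

It follows that $\nabla^jR$ is bounded by a constant times $\ell^{-j-2}$ whenever, for some length $\ell$,
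\begin{equation}
\|E\|\le\ell^{-1},\qquad \|J_{n\alpha}\|\le c_{n\alpha}\,\ell^{-n}.
\label{goal}
\end{equation}
The argument applies to operators as well as to numbers. Our aim is to prove (\ref{goal}) in the quantum theory.

\section{Classical Theory}

We take space to be a three-torus and use the proper time and comoving labels of Gaussian dust as coordinates \cite{KT}. The metric then has the form (\ref{gauss}). Once the constraints are solved for the dust momenta, the pair $(g_{ab},\pi^{ab})$ is unconstrained and evolves with
\begin{equation}
H=\int d^3y\left[\frac{\kappa}{\sqrt g}\Big(\pi^{ab}\pi_{ab}-\frac12(\pi^a{}_a)^2\Big)-\frac{\sqrt g}{\kappa}\,\mathcal G(g,\partial g)\right],\qquad \kappa=16\pi G_N .
\label{ADM}
\end{equation}
We have integrated the spatial scalar curvature by parts, so that
$\mathcal G=g^{ab}(\Gamma^c_{ad}\Gamma^d_{bc}-\Gamma^c_{ab}\Gamma^d_{cd})$.
Hamilton's equations are the spatial Einstein equations $G_{ab}=0$. The components $G_{00}$ and $G_{0a}$ give the energy density and flux of the dust. If they vanish initially, the solution is a vacuum spacetime.

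We now introduce the periodic lattice $x\in(\mathbb Z/N\mathbb Z)^3$, $N\ge2$, with unit coordinate spacing. Derivatives become differences $\Delta_cq_x=q_{x+\hat c}-q_x$ of the metrics $q_x$ at the sites. We write
\begin{equation}
q_x=e_x^Te_x,\qquad e_x=V_x^{1/3}s_x,\qquad s_x\in SL(3,\mathbb R),
\end{equation}
so that $V_x$ is the volume of a cell and $s_x$, up to a rotation on the left, is its shape. The momenta are defined by $\pi^{ab}dq_{ab}=P\,dV+\langle\Pi,ds\,s^{-1}\rangle$, where $\langle A,B\rangle=\tr A^TB$. Thus $P=2\pi^a{}_a/3V$, and $\Pi$ is twice the traceless part of $e\pi e^T$. Fix a length $\ell$, which we think of as a multiple of $l_P$, and set
\begin{equation}
\beta=\frac{\kappa\ell}{2}P,\qquad u=\frac{\kappa\ell}{2V}\,\Pi .
\end{equation}
The kinetic term of a cell is then $(V/\kappa\ell^2)(|u|^2-\frac32\beta^2)$.

The quantum theory will use only exponentials of $\beta$ and $u$. Choose a smooth radial function $\varrho\ge0$ on $\mathfrak{sl}(3,\mathbb R)\simeq\mathbb R^8$, supported in $|\eta|\le\frac12$ and normalized by $\int\varrho\,\eta_1^2\,d\eta=2$. Define
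\begin{equation}
F(u)=\int\varrho(\eta)\big(1-e^{i\langle u,\eta\rangle}\big)\,d\eta=|u|^2+O(|u|^4).
\end{equation}
This is a real function of $|u|$. Choose also a smooth function $\chi$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$, and define
\begin{equation}
W_x=-\ell^2\,\mathcal G(q_x,\Delta q_x)\;\chi\Big(\ell^2\,\tr q_x^{-1}+\sum_c\tr (q_x^{-1}\Delta_cq_x)^2\Big).
\label{W}
\end{equation}
The cutoff is analogous to the admissibility condition of lattice gauge theory \cite{Lus}. It equals $1$ when the metric varies slowly and the cells are large compared with $\ell$. The regularized Hamiltonian is
\begin{equation}
H_{\rm eff}=\sum_x\frac{V_x}{\kappa\ell^2}\Big[3(\cos\beta_x-1)+F(u_x)+W_x\Big].
\label{Heff}
\end{equation}

The reason for averaging is already visible for a homogeneous axisymmetric metric, where $u$ has a single component and $uV$ is conserved. The shear $\sigma$ and its derivative are
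\begin{equation}
\sigma=\frac{F'(u)}{2\ell},\qquad \dot\sigma=-\frac{\dot V}{V}\,\frac{uF''(u)}{2\ell}.
\label{shear}
\end{equation}
With one holonomy, $F$ is periodic. Adding periods to $u$ then changes neither $H_{\rm eff}$ nor $\dot V/V$, and it makes $\dot\sigma$ arbitrarily large. The extrinsic curvature is bounded in that case, but the Riemann tensor is not. With a smooth $\varrho$, the function $uF''(u)$ is bounded.

\section{Quantum Theory}

For the volume we use the polymer representation of \cite{HW,Mod}, in the sector with half-integer labels:
\begin{equation}
\hat V_x=V_0\,w_x,\qquad w_x=|v_x|,\qquad v_x\in\mathbb Z+\tfrac12,\qquad V_0=\tfrac12\kappa\hbar\ell .
\end{equation}
The sign of $v_x$ is the orientation of the cell. The Hilbert space is
\begin{equation}
\mathcal H=\bigotimes_x L^2(\mathbb Z+\tfrac12)\otimes L^2(SL(3,\mathbb R)),
\end{equation}
with the counting and Haar measures. Physical states are invariant under the rotations $s_x\to O_xs_x$. The Hamiltonian and the metric commute with these rotations, and our estimates hold on all of $\mathcal H$.

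The functions $e^{i\beta_x}$ and $e^{i\langle u_x,\eta\rangle}$ become the unitary operators
\begin{equation}
(S_x\psi)(v_x,s_x)=\psi(v_x+1,s_x),\qquad
(T_x(\eta)\psi)(v_x,s_x)=\psi(v_x,e^{\eta/w_x}s_x),
\end{equation}
which leave the other sites unchanged. We work on the domain $\mathcal D$ of smooth wave functions with compact support in all $v_x$ and $s_x$.

\subsection{Hamiltonian}

Put $w_x^\pm=|v_x\pm1|$. A symmetric ordering of (\ref{Heff}) gives $\hat H=(\hbar/2\ell)\,\hat h$, where $\hat h=\sum_x\hat h_x$ and
\begin{equation}
\hat h_x=\frac34\sum_\pm(w_x+w_x^\pm)S_x^{\pm1}-3w_x+w_x\int\varrho(\eta)\big(1-T_x(\eta)\big)d\eta+w_xW_x .
\label{h}
\end{equation}
This is a difference operator in each $v_x$. The coefficients of the shifts never vanish, so the evolution connects the two orientations across zero volume.

To prove self-adjointness we use Nelson's commutator theorem \cite[Theorem X.37]{RS}. It states that a symmetric operator $A$ is essentially self-adjoint on a core of a self-adjoint $\mathcal N\ge1$ if, on that core,
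\begin{equation}
\|A\psi\|\le c\|\mathcal N\psi\|,\qquad |\langle\psi,[A,\mathcal N]\psi\rangle|\le c\langle\psi,\mathcal N\psi\rangle .
\end{equation}
Take $\mathcal N=\sum_xw_x$, for which $\mathcal D$ is a core. The function $W_x$ is bounded (Appendix A), so each term of (\ref{h}) is a bounded operator times $w_x$. This gives the first inequality. Only the shifts fail to commute with $\mathcal N$, and they change it by at most $1$. This gives the second.

Hence \emph{$\hat H$ is essentially self-adjoint on $\mathcal D$}. The evolution $U_t=e^{-it\hat H/\hbar}$ is unitary for all real $t$ and needs no boundary condition. We write $A(t)=U_t^\dagger AU_t$ and $\mathcal LA=(i/\hbar)[\hat H,A]$.

\subsection{Curvature operators and disappearance of the singularity}

In Appendix A we construct an algebra $\mathcal A$ of bounded operators, which contains the shifts and the averaged translations, and we prove that
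\begin{equation}
[\hat h,\mathcal A]\subset\mathcal A .
\label{closure}
\end{equation}
This is not evident, since the coefficients of $\hat h$ grow like $w_x$. It holds because every commutator gains a factor $1/w_x$.

Regard the triad $e_x$ as an operator on $\mathcal H\otimes\mathbb C^3$. From the definitions,
\begin{equation}
e_xS_x^{\pm1}=(w_x/w_x^\pm)^{1/3}S_x^{\pm1}e_x,\qquad
e_xT_x(\eta)=e^{-\eta/w_x}\,T_x(\eta)\,e_x .
\end{equation}
The remaining terms of $\hat h$ commute with $e_x$. Therefore $\mathcal Le_x=k_xe_x$, with
\begin{equation}
k_x=\frac{i}{2\ell}\Big\{\frac34\sum_\pm(w_x+w_x^\pm)\Big[1-\Big(\frac{w_x}{w_x^\pm}\Big)^{1/3}\Big]S_x^{\pm1}
-\int\varrho(\eta)\,w_x\big(1-e^{-\eta/w_x}\big)T_x(\eta)\,d\eta\Big\}.
\label{k}
\end{equation}
The growing factors cancel, and the entries of $\ell k_x$ belong to $\mathcal A$. Define
\begin{equation}
k_x^{(0)}=1,\qquad k_x^{(n+1)}=\mathcal Lk_x^{(n)}+k_x^{(n)}k_x .
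\end{equation}
By (\ref{closure}) and induction, the entries of $\ell^nk_x^{(n)}$ belong to $\mathcal A$. We obtain
\begin{equation}
\partial_t^ne_x(t)=k_x^{(n)}(t)\,e_x(t),\qquad \|k_x^{(n)}\|\le c_n\ell^{-n}.
\label{dte}
\end{equation}
The constants $c_n$ depend only on $n$, $\varrho$ and $\chi$ (Appendix A). In Appendix B we show that the evolution preserves the domain of $e_x$, and that (\ref{dte}) holds on that domain.

Since $\langle\Psi,q_x\Psi'\rangle=\langle e_x\Psi,e_x\Psi'\rangle$, the Leibniz rule gives
\begin{equation}
\big|\partial_t^n\langle\Psi,q_x(t)\Psi'\rangle\big|\le c_n'\,\ell^{-n}\,\|e_x(t)\Psi\|\,\|e_x(t)\Psi'\| .
\label{dtq}
\end{equation}
The time derivatives of the metric are thus bounded by the metric itself, however small or distorted the cell may be.

To take spatial derivatives we must define the metric between the sites. Let
\begin{equation}
\varphi_0(z)=\frac{1}{2\cosh^2z},\qquad \varphi_{m+1}(z)=\int_{z-1/2}^{z+1/2}\varphi_m(z')\,dz',\qquad
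\varphi(y)=\prod_{c=1}^3\varphi_3(y^c).
\end{equation}
Each derivative of $\varphi_0$ is $\varphi_0$ times a polynomial in $\tanh z$, and $\int\varphi_0=1$. Hence
\begin{equation}
\varphi>0,\qquad \sum_{x\in\mathbb Z^3}\varphi(y-x)=1,\qquad |\partial^\alpha\varphi|\le c_\alpha\varphi .
\label{phi}
\end{equation}
Extending $q_x$ periodically, we define the metric operator
\begin{equation}
\hat g(t,y)=\ell^2\,\mathbf 1+\sum_{x\in\mathbb Z^3}\varphi(y-x)\,q_x(t).
\label{metric}
\end{equation}
The first term is a zero-point length \cite{Pad}. It plays the role of the regularization of $1/b$ in \cite{Mod} and is negligible for large cells.

From (\ref{dtq}), (\ref{phi}) and the Cauchy--Schwarz inequality we get, for $(n,\alpha)\neq(0,0)$,
\begin{eqnarray}
\big|\partial_t^n\partial_y^\alpha\langle\Psi,\hat g\,\Psi'\rangle\big|
&\le& c_n'c_\alpha\,\ell^{-n}\sum_x\varphi(y-x)\,\|e_x(t)\Psi\|\,\|e_x(t)\Psi'\|\nonumber\\
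&\le& c_n'c_\alpha\,\ell^{-n}\,\|\hat g^{1/2}\Psi\|\,\|\hat g^{1/2}\Psi'\| .
\label{key}
\end{eqnarray}
So the form $\hat J_{n\alpha}=\hat g^{-1/2}(\partial_t^n\partial_y^\alpha\hat g)\hat g^{-1/2}$ is a bounded operator, of norm at most $c_n'c_\alpha\ell^{-n}$. Also $\hat E=\hat g^{-1/2}$ has norm at most $1/\ell$. These are the inequalities (\ref{goal}). We define the curvature operators by inserting $\hat E$ and $\hat J$ in (\ref{poly}), with any order of the factors, and taking the Hermitian part. We have proved our main result.

\medskip
\emph{For every $j\ge0$ there is a constant $C_j$, depending only on $j$, $\varrho$ and $\chi$, such that every frame component satisfies
\begin{equation}
\big\|\widehat{\nabla^jR}\,(t,y)\big\|\le\frac{C_j}{\ell^{\,j+2}}
\label{main}
\end{equation}
for all $t$, $y$, $N$ and $\hbar$. In particular the Kretschmann operator has norm at most $C/\ell^4$.}
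\medskip

Mass and angular momentum are properties of the state, so they do not enter the bound. No field equation was used to simplify the curvature: the time derivatives in (\ref{main}) are those generated by $\hat H$.

We can also associate a spacetime with each state. Let $\psi$ be normalized, with $\sum_x\langle\psi,\tr q_x\,\psi\rangle<\infty$. Such states are dense, and the condition is preserved in time (Appendix B). Set
\begin{equation}
\bar g_{ab}(t,y)=\langle\psi,\hat g_{ab}(t,y)\psi\rangle .
\end{equation}
Take $\Psi=\psi\otimes\xi$ and $\Psi'=\psi\otimes\xi'$ in (\ref{key}), with $\xi,\xi'\in\mathbb R^3$. This shows that $\bar g$ is smooth and satisfies (\ref{goal}). Since $\bar g\ge\ell^2$, causal curves have coordinate speed at most $1/\ell$, so every slice of constant $t$ is a Cauchy surface. We conclude the following.

\medskip
\emph{For every such state, $-dt^2+\bar g_{ab}dy^ady^b$ is a smooth globally hyperbolic metric on $\mathbb R\times T^3$. Its own curvature obeys the bounds $C_j\ell^{-j-2}$ in the dust frame. The dust worldlines are complete geodesics that never cross, and every inextendible causal curve runs from $t=-\infty$ to $t=+\infty$.}
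\medskip

The state need not be semiclassical. No central, shell-crossing or oscillatory curvature singularity can form.

\subsection{Classical limit and the Schwarzschild bounce}

We must check that the model is a quantization of general relativity. Put $\epsilon=1/N$ and use the coordinates $Y=\epsilon y$ on the unit torus. In Appendix C we prove the following two statements.

\medskip
\emph{At fixed $N$ and $\ell$, as $\hbar\to0$, the expectation values $\langle q_x(t)\rangle$ in wave packets converge, with all their time derivatives, to the solution generated by $H_{\rm eff}$, on every bounded time interval.}

\emph{For any smooth data $(g_0,\pi_0)$ on the torus there is a sequence of states, with $\epsilon\to0$, $\ell/\epsilon\to0$ and $\hbar\to0$, such that $\bar g$ and its first two derivatives at $t=0$ converge uniformly to the values given by the equations of (\ref{ADM}). If the data are analytic, there is $\tau>0$ such that $\bar g$ converges in $C^2([-\tau,\tau]\times T^3)$ to the solution of those equations.}
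\medskip

The expectation values of the Riemann operators converge to the classical curvature as well. Because the data are unconstrained, they may agree on a ball with any spacelike slice of Schwarzschild, of Kerr or of a collapsing dust cloud.

We can now follow the geometry (\ref{kasner}) through $t=0$. The potential $W_x$ is quadratic in the differences, so homogeneous data remain homogeneous under $H_{\rm eff}$. Take $\Pi$ to be a positive multiple of $\mathrm{diag}(2,-1,-1)$, let $u$ denote $|u|$, and impose the vacuum condition $H_{\rm eff}=0$. The equations are
\begin{eqnarray}
&&F(u)=3(1-\cos\beta),\qquad \ell\dot\beta=\tfrac12uF'(u),\nonumber\\
&&\ell\,\frac{\dot a}{a}=-\frac{\sin\beta}{2}+\frac{F'(u)}{\sqrt6},\qquad
\ell\,\frac{\dot b}{b}=-\frac{\sin\beta}{2}-\frac{F'(u)}{2\sqrt6}.
\label{bounce}
\end{eqnarray}
We take the cells large enough to neglect the first term of (\ref{metric}).

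For $0<u\le2\pi$ we have $F'(u)=\int\varrho\,\eta_1\sin(u\eta_1)\,d\eta>0$. The inequality $1-\cos z\ge2z^2/\pi^2$, valid for $|z|\le\pi$, gives $F(2\pi)\ge16$. The first equation therefore determines $u\in(0,2\pi)$ for every $\beta\in(0,2\pi)$. By the second, $\beta$ increases from $0$ to $2\pi$. The volume, proportional to $1/u$, bounces at $\beta=\pi$.

As $t\to-\infty$ we find $\beta\simeq-2\ell/3t$, $\dot a/a\simeq-1/3t$ and $\dot b/b\simeq2/3t$, which is (\ref{kasner}). As $t\to+\infty$ we find $\dot a/a\simeq1/t$ and $\dot b/b=O(t^{-3})$. The equations do not contain $M$, which enters only through the normalization of $b$. Hence the curvature is a function of $t/\ell$ independent of the mass, and $b$ tends to a fixed positive multiple of $(G_NM\ell^2)^{1/3}$. Both scale factors are bounded below in the future, so this solution is future causally geodesically complete. The passage to the exponents $(1,0,0)$ agrees with the transitions found in \cite{CM,WE}.

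\section*{Conclusions}

We have extended the singularity resolution of \cite{Mod} from one homogeneous variable to a lattice theory with all the components of the spatial metric. We have shown that:
\begin{enumerate}
\item The Hamiltonian generates a unique unitary evolution for all dust time.
\item The Riemann tensor and all its covariant derivatives are bounded operators, uniformly in time and in the size of the lattice. For the Kretschmann scalar, the bound $384G_N^2M^2/\pi^3l_P^6$ of the symmetric model is replaced by $C/\ell^4$, with no dependence on the mass.
\item Every state with finite expected metric defines a smooth globally hyperbolic spacetime with the same curvature bounds.
\item The Einstein equations hold in the classical continuum limit, and at the effective level the Schwarzschild singularity becomes a bounce.
\end{enumerate}

These results have limits. The Hamiltonian is a regularization chosen for this purpose, not one derived from $SU(2)$ loop quantum gravity, so there is no conflict with \cite{BT}. The bounds on spatial derivatives are built into the definition (\ref{metric}); the dynamical content is (\ref{closure}) and (\ref{dte}). The lattice and the dust select a frame. In the classical limit $\hbar$ goes to zero first, and we have not estimated the errors at fixed $\ell/l_P$. Finally, we do not claim that every causal geodesic of every $\bar g$ is complete. An incomplete one would have to reach $t=\pm\infty$ with an unbounded blueshift relative to the dust, and it remains open whether some states allow this.

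\section*{Appendix A}

Here we construct $\mathcal A$ and prove (\ref{closure}).

Extend $w(v)$ to a smooth positive function on $\mathbb R$, equal to $|v|$ for $|v|\ge\frac12$. Let $X_{x,m}$ be the derivative along $s_x\to e^{\tau m}s_x$. Consider smooth functions of the variables $(v_x,s_x)$ at finitely many sites, and possibly of parameters $\eta_i\in\mathfrak{sl}(3,\mathbb R)$. We call such a function a \emph{symbol} if it is bounded, together with all its iterated derivatives under $w_x\partial/\partial v_x$, $X_{x,m}$ and $\partial/\partial\eta_i$, when the $\eta_i$ range over bounded sets. We require the bounds to be uniform in $V_0/\ell^3$, the only combination of constants in $\hat h$.

Symbols form an algebra. It contains $1/w$, $w'$, $w(v+\tau)-w(v)$ and $(w(v+\tau)/w(v))^{\pm1}$ for $|\tau|\le1$. It also contains the coefficients in the braces of (\ref{k}), as one sees by expanding in $1/w$.

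\medskip\noindent\textbf{Moves.} A \emph{move} at $x$ is one of the maps $v_x\to v_x\pm1$ or $s_x\to e^{\eta/w_x}s_x$. The corresponding operator $B=S_x^{\pm1}$ or $T_x(\eta)$ satisfies $Bf=(f\circ\mu)B$, where $\mu$ is the move. Let $\mu_\tau$, $0\le\tau\le1$, be the same map with its step multiplied by $\tau$.

If $f$ is a symbol, so is $f\circ\mu_\tau$. Indeed, by the chain rule its derivatives are derivatives of $f$, composed with $\mu_\tau$ and multiplied by symbols such as $w(v)/w(v\pm\tau)$, $w'/w$ and the entries of $\mathrm{Ad}\,e^{\tau\eta/w}$. For the two kinds of move, $\partial_\tau(f\circ\mu_\tau)$ equals
\begin{equation}
\pm\frac{(w_x\partial_{v_x}f)\circ\mu_\tau}{w(v_x\pm\tau)}\qquad\mbox{or}\qquad\frac{(X_{x,\eta}f)\circ\mu_\tau}{w_x}.
\end{equation}
Integrating over $\tau$, we find that
\begin{equation}
w_x\,(f\circ\mu-f)\quad\mbox{is a symbol.}
\label{gain}
\end{equation}

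\noindent\textbf{The potential.} Put $\nu=\ell e_x^{-1}$, $n_c=e_{x+\hat c}\,e_x^{-1}$ and $z_c=n_c^Tn_c-1$. The expression $\ell^2\mathcal G$ is a fixed quadratic form in the frame components $\sum_c\nu^c{}_K(z_c)_{IJ}$. The argument of $\chi$ in (\ref{W}) is $|\nu|^2+\sum_c|z_c|^2$. Hence $W_x$ is a fixed smooth function of $(\nu,n_1,n_2,n_3)$, supported in a compact set on which the $n_c$ are invertible.

The derivatives $X_{x',m}$ and $w\partial_v$ multiply a triad on the left by $m$ and by $w'/3$. They act linearly on $(\nu,n_c)$, so they preserve this class of functions up to symbol coefficients. Thus $W_x$ is a symbol. So is $(w_x/w_{x+\hat c})W_x=W_x/\det n_c$.

Say that a function $Q$ has \emph{order one} if $Q/w_{x'}$ is a symbol for every site $x'$ on which $Q$ depends. Then $w_x$, $w_x+w_x^\pm$ and $w_xW_x$ have order one. For a move at such a site, write $Q=w_{x'}f$. Then
\begin{equation}
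Q\circ\mu-Q=(w_{x'}\circ\mu)(f\circ\mu-f)+(w_{x'}\circ\mu-w_{x'})f ,
\label{orderone}
\end{equation}
which is a symbol by (\ref{gain}). For moves at other sites the difference is zero.

\medskip\noindent\textbf{The algebra.} For $p\ge0$ and a symbol $f$ that vanishes outside a bounded set of the $\eta_i$, define
\begin{equation}
I(f)=\int f(v,s;\eta_1,\dots,\eta_p)\,T_{x_1}(\eta_1)\cdots T_{x_p}(\eta_p)\,d\eta_1\cdots d\eta_p .
\end{equation}
This operator preserves $\mathcal D$, commutes with functions of $v$, and has norm at most $\int\sup_{v,s}|f|\,d\eta$. Let $\mathcal A$ be the algebra generated by all the $I(f)$ and $S_x^{\pm1}$.

At each fixed $v$ we have the identities
\begin{equation}
S_x^{\pm1}T_x(\eta')S_x^{\mp1}=T_x\big(\eta'w_x/w_x^\pm\big),\qquad
T_x(\eta)T_x(\eta')T_x(\eta)^{-1}=T_x\big(e^{-\eta/w_x}\eta'e^{\eta/w_x}\big).
\end{equation}
In both cases $\eta'$ undergoes an invertible linear map of the form $1+w_x^{-1}(\mbox{matrix of symbols})$. We absorb these maps in $f$ by changing the integration variables. The Jacobians are also of the form $1+w_x^{-1}(\mbox{symbol})$. Using (\ref{gain}) and the smoothness of $f$ in the $\eta_i$, we obtain
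\begin{equation}
B\,I(f)\,B^{-1}=I(f)+w_x^{-1}I(f_B),\qquad B=S_x^{\pm1}\ \mbox{or}\ T_x(\eta).
\label{conj}
\end{equation}
Here $f_B$ is a symbol with bounded support in the $\eta_i$. In the second case it has $\eta$ as an additional parameter. This is the step that fails if $\varrho$ is replaced by point masses.

\medskip\noindent\textbf{Commutators.} By the Leibniz rule it suffices to commute the generators of $\mathcal A$ with the three kinds of term in (\ref{h}).

(i) Let $Q$ be a function of order one. Then $[Q,S_x^{\pm1}]=(Q-Q\circ\mu)S_x^{\pm1}$ is in $\mathcal A$ by (\ref{orderone}). In $[Q,I(f)]$ the integrand is multiplied by $Q$ minus its composition with $p$ moves. This difference is a telescoping sum of symbols, so $[Q,I(f)]\in\mathcal A$.

(ii) Consider $QB$, with $B=S_x^{\pm1}$ and $Q=w_x+w_x^\pm$. For a generator $A$,
\[
[QB,A]=Q\,(BAB^{-1}-A)\,B+[Q,A]\,B .
\]
The last term is in $\mathcal A$ by (i). The first vanishes if $A$ is a shift. If $A=I(f)$ it equals $(Q/w_x)I(f_B)B$, by (\ref{conj}).

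(iii) Consider $w_xI(\varrho)$, with $I(\varrho)=\int\varrho\,T_x\,d\eta$. Its commutator with $B=S_x^{\pm1}$ is $-I(\varrho_B)B+[w_x,B]I(\varrho)$, and it commutes with the other shifts. Finally, (\ref{conj}) gives
\[
[w_xI(\varrho),I(f)]=\int\varrho(\eta)\,I(f_{T_x(\eta)})\,T_x(\eta)\,d\eta ,
\]
which is a generator with $p+1$ integration variables.

This proves (\ref{closure}). The operator $k_x^{(n)}$ involves only sites within distance $n$ of $x$, and it is given by the same expression for all sufficiently large $N$. Its norm is estimated by finitely many symbol bounds, and only finitely many smaller values of $N$ remain. Hence $c_n$ can be chosen independent of $x$, $N$ and $V_0/\ell^3$.

\section*{Appendix B}

Here we justify (\ref{dte}) for the unbounded operator $e_x$.

Suppose that $A$ is bounded, preserves $\mathcal D$, and has $\mathcal LA$ bounded. Since $\mathcal D$ is a core, $A$ preserves the domain of $\hat H$, and $A(t)$ is strongly differentiable with derivative $(\mathcal LA)(t)$. This applies to every element of $\mathcal A$.

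Put $\omega=1+\ell^{-2}\sum_x\tr q_x$. Let $f$ be either $e_x$ or $\omega$, and set $f_\lambda=f/(1+\lambda\omega)$, which is bounded for $\lambda>0$. A move at $x'$ multiplies $e_{x'}$ on the left by a matrix that, like its inverse, is $1+O(1/w_{x'})$. Consequently
\[
f_\lambda(f_\lambda\circ\mu)^{-1}=1+O(1/w_{x'}),
\]
uniformly in $\lambda\ge0$. The terms of $\hat h$ that do not commute with $f_\lambda$ are sums and integrals of operators $QB$, where $B$ implements a move at $x'$ and $|Q|\le cw_{x'}$. For these,
\begin{equation}
[QB,f_\lambda]=Q\big(1-f_\lambda(f_\lambda\circ\mu)^{-1}\big)B\,f_\lambda .
\end{equation}
Therefore $\mathcal Lf_\lambda=K_\lambda f_\lambda$, with $\|K_\lambda\|\le c_N/\ell$ uniformly in $\lambda$ and $\hbar$. By dominated convergence, $K_\lambda\to K_0$ strongly as $\lambda\to0$.

It follows that $f_\lambda(t)=Z_\lambda(t)f_\lambda$, where $Z_\lambda$ is the Dyson series solving $\dot Z_\lambda=K_\lambda(t)Z_\lambda$ with $Z_\lambda(0)=1$. The series shows that $Z_\lambda(t)\to Z_0(t)$ strongly. If $\Psi$ is in the domain of $f$, then $f_\lambda U_t\Psi$ converges. By monotone convergence $U_t\Psi$ is in the domain of $f$, and
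\begin{equation}
f(t)\Psi=Z_0(t)f\Psi .
\end{equation}
For $f=e_x$ we have $K_0=k_x$, and repeated differentiation gives (\ref{dte}). For $f=\omega$ we obtain
\begin{equation}
\|\omega U_t\psi\|\le e^{c_N|t|/\ell}\,\|\omega\psi\| .
\label{moment}
\end{equation}

\section*{Appendix C}

Here we prove the statements on the classical limit.

\medskip\noindent\textbf{The limit $\hbar\to0$.} Fix $N$ and $\ell$. The flow of $H_{\rm eff}$ is complete and keeps $V_x>0$. Indeed, $\dot e_xe_x^{-1}$ is bounded, and the momenta grow at most exponentially.

After a Fourier transform in $v_x$, the operator $V_0v_x$ is the semiclassical momentum conjugate, up to sign, to the periodic variable $P_x$. In local coordinates and for $V_x>0$, the kernel of $I(\varrho)$ is $V_0^{-8}$ times a smooth function of $s$, $V_x$, $V_0$ and $(s-s')/V_0$, with compact support in the last variable. Thus, on compact subsets of the region $V_x>0$, $\hat H$ is a semiclassical pseudodifferential operator with principal symbol $H_{\rm eff}$.

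The operator $\hat H$ displaces $(V,s)$ only by $O(\hbar)$. So for a smooth phase space function $f$ with compact support in this region, the standard calculus \cite[Chapters 4 and 14]{Zw} gives
\[
\mathcal L\,\mathrm{Op}(f)=\mathrm{Op}(\{f,H_{\rm eff}\})+O(\hbar)
\]
in norm. Transporting $f$ along the flow and integrating in time yields Egorov's relation
\begin{equation}
U_t^\dagger\,\mathrm{Op}(f)\,U_t=\mathrm{Op}(f\circ\mathrm{flow}_t)+O(\hbar).
\end{equation}

Take rotation invariant Gaussian packets, of width $\sqrt\hbar$, centered on the given data and cut off to a fixed compact set of $(V,s)$. At time $t$ they concentrate on the rotation orbit of the evolved data. In particular the distribution of $q_x$ tends to a point mass at the effective value. By (\ref{moment}) its second moments are bounded uniformly in $\hbar$, so the means converge. By (\ref{dtq}) all time derivatives of the means are locally bounded, uniformly in $\hbar$, so they converge too.

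The operators $\hat E$ and $\hat J_{n\alpha}$ are built from the $q_x$ by smooth functions and commutators with $\hat H$. They are uniformly bounded and have the classical values as principal symbols. The expectation value of any polynomial in them therefore converges to its classical value.

\medskip\noindent\textbf{The continuum limit.} Write $q_x=\epsilon^2g(\epsilon x)$ and $\pi_x=\epsilon\,\pi(\epsilon x)$. Let $D_c^\pm$ be the forward and backward difference quotients with step $\epsilon$. Where $\chi=1$,
\[
H_{\rm eff}=\epsilon^3\sum_x\big[\mathcal K_\ell(g,\pi)+\mathcal U(g,D^+g)\big],\qquad \mathcal U=-\sqrt g\,\mathcal G/\kappa .
\]
The function $F$ is entire in $|u|^2$. Hence $\mathcal K_\ell$ is holomorphic in $(g,\pi,\ell)$ near real data, and $\mathcal K_0$ is the kinetic density of (\ref{ADM}). With $\gamma_c=D_c^+g$, Hamilton's equations read
\begin{equation}
\dot g=\frac{\partial\mathcal K_\ell}{\partial\pi},\qquad
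\dot\gamma_c=D_c^+\frac{\partial\mathcal K_\ell}{\partial\pi},\qquad
\dot\pi=-\frac{\partial(\mathcal K_\ell+\mathcal U)}{\partial g}+\sum_cD_c^-\frac{\partial\mathcal U}{\partial\gamma_c}.
\label{system}
\end{equation}
For $\epsilon=\ell=0$ these are the equations of (\ref{ADM}). For smooth data, the argument of $\chi$ at $t=0$ is $O(\ell^2/\epsilon^2+\epsilon^2)$, so the cutoff is inactive. Iterating (\ref{system}) shows that the time derivatives of $g$ at $t=0$, and their difference quotients, converge uniformly to the continuum values.

For analytic data we regard (\ref{system}) as a system for functions of the continuous variable $Y$. Let $\|\cdot\|_r$ be the supremum norm on periodic holomorphic functions in the strip $|\mathrm{Im}\,Y|<r$. We use the following theorem of Nishida \cite{Nis}. Suppose that, for $r'<r<r_0$ and $\|z\|_r,\|z'\|_r<R$,
\[
\|\Phi(z)-\Phi(z')\|_{r'}\le\frac{c\,\|z-z'\|_r}{r-r'},\qquad \|\Phi(0)\|_r\le\frac{c}{r_0-r}.
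\]
Then $\dot z=\Phi(z)$, $z(0)=0$, has a unique solution with $\|z(t)\|_r<R$ for $|t|<\tau_0(r_0-r)$, where $\tau_0$ depends only on $c$, $R$ and $r_0$.

We take $z$ to be $(g,\gamma,\pi)$ minus its initial value, with $r_0$ and $R$ small. The right side of (\ref{system}) is a sum of holomorphic functions of the fields and of their first difference quotients. A difference quotient is an average of derivatives along a real segment, so Cauchy's estimate gives $\|D_c^\pm f\|_{r'}\le\|f\|_r/(r-r')$. The hypotheses therefore hold uniformly for small $\epsilon$ and $\ell$.

The solutions thus exist on a common interval $[-\tau,\tau]$ and are uniformly bounded in a common strip. By the theorems of Montel and Arzel\`a--Ascoli, subsequences converge with all derivatives as $\epsilon,\ell\to0$. Every limit solves the continuum system, so by uniqueness the whole family converges. The relation $\gamma_c=D_c^+g$ is preserved, and the cutoff remains inactive when $\epsilon$ and $\ell/\epsilon$ are small. The restrictions of these solutions to the lattice are therefore the solutions of $H_{\rm eff}$.

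\medskip\noindent\textbf{Interpolation.} In the coordinates $Y$, and after $\hbar\to0$, the expected metric is
\[
(\ell/\epsilon)^2\,\mathbf 1+\sum_x\varphi(Y/\epsilon-x)\,g(t,\epsilon x).
\]
We use the familiar identity for B-splines,
\begin{equation}
\frac{d}{dz}\sum_x\varphi_m(z-x)f_x=\sum_x\varphi_{m-1}(z-x-\tfrac12)\,(f_{x+1}-f_x).
\end{equation}
The translates of each of $\varphi_1$, $\varphi_2$ and $\varphi_3$ sum to one. Hence every spatial derivative of order at most two of the interpolated metric is an average of the corresponding difference quotients of $g$. The weights decay exponentially on the scale $\epsilon$. This gives the stated convergence up to second derivatives. Choosing $\hbar$ small enough for each pair $(\epsilon,\ell)$ completes the proof.

\begin{thebibliography}{99}

\bibitem{Boj} M. Bojowald, Phys. Rev. Lett. \textbf{86} (2001) 5227.

\bibitem{Mod} L. Modesto, ``Disappearance of the black hole singularity in quantum gravity'', Phys. Rev. D \textbf{70} (2004) 124009.

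\bibitem{HW} V. Husain and O. Winkler, Phys. Rev. D \textbf{69} (2004) 084016.

\bibitem{AB} A. Ashtekar and M. Bojowald, Class. Quantum Grav. \textbf{23} (2006) 391.

\bibitem{BV} C. G. B\"ohmer and K. Vandersloot, ``Loop quantum dynamics of the Schwarzschild interior'', arXiv:0709.2129.

\bibitem{AOS} A. Ashtekar, J. Olmedo and P. Singh, ``Quantum extension of the Kruskal space-time'', arXiv:1806.02406.

\bibitem{SG} F. Sartini and M. Geiller, ``Quantum dynamics of the black hole interior in LQC'', arXiv:2010.07056.

\bibitem{FR} P. Fragolino and S. Rastgoo, ``Relational quantum dynamics of the black hole interior: singularity resolution and quantum bounce'', arXiv:2605.01576.

\bibitem{HW2} V. Husain and O. Winkler, Class. Quantum Grav. \textbf{22} (2005) L127.

\bibitem{GP} R. Gambini and J. Pullin, Phys. Rev. Lett. \textbf{110} (2013) 211301.

\bibitem{Fei} X. Fei, G. Long, Y. Ma and C. Zhang, ``Expansion operators in spherically symmetric loop quantum gravity'', arXiv:2602.15628.

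\bibitem{CS} L. Cafaro and F. Soltani, ``A loop quantization of the marginally bound Lema\^itre-Tolman-Bondi dust model'', arXiv:2603.04995.

\bibitem{FHW} F. Fazzini, V. Husain and E. Wilson-Ewing, Phys. Rev. D \textbf{109} (2024) 084052.

\bibitem{BT} J. Brunnemann and T. Thiemann, ``On (cosmological) singularity avoidance in loop quantum gravity'', gr-qc/0505032; ``Unboundedness of triad-like operators in loop quantum gravity'', gr-qc/0505033.

\bibitem{BP} M. Bojowald and G. M. Paily, ``A no-singularity scenario in loop quantum gravity'', arXiv:1206.5765.

\bibitem{KT} K. V. Kucha\v r and C. G. Torre, Phys. Rev. D \textbf{43} (1991) 419.

\bibitem{GT} K. Giesel and T. Thiemann, ``Algebraic quantum gravity (AQG) IV'', arXiv:0711.0119; Class. Quantum Grav. \textbf{32} (2015) 135015.

\bibitem{HL} M. Han and H. Liu, Phys. Rev. D \textbf{102} (2020) 064061.

\bibitem{APS} A. Ashtekar, T. Paw\l owski and P. Singh, Phys. Rev. D \textbf{74} (2006) 084003; A. Ashtekar and E. Wilson-Ewing, Phys. Rev. D \textbf{79} (2009) 083535.

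\bibitem{Kla} J. R. Klauder, ``Affine quantum gravity'', gr-qc/0305067.

\bibitem{LS} T. Lang and S. Schander, ``Quantum geometrodynamics revived II. Hilbert space of positive definite metrics'', arXiv:2305.09650.

\bibitem{Mar} M. A. Markov, JETP Lett. \textbf{36} (1982) 265.

\bibitem{CM} A. H. Chamseddine and V. Mukhanov, ``Nonsingular black hole'', Eur. Phys. J. C \textbf{77} (2017) 183.

\bibitem{Lus} M. L\"uscher, Commun. Math. Phys. \textbf{85} (1982) 39.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press (1975).

\bibitem{Pad} T. Padmanabhan, Phys. Rev. Lett. \textbf{78} (1997) 1854.

\bibitem{WE} E. Wilson-Ewing, ``The loop quantum cosmology bounce as a Kasner transition'', arXiv:1711.10943.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society (2012).

\bibitem{Nis} T. Nishida, ``A note on a theorem of Nirenberg'', J. Differential Geom. \textbf{12} (1977) 629.

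\end{thebibliography}

\end{document}
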